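\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\def\sO{{\mathscr O}}
\def\bA{\mathbb{A}}
\def\bG{\mathbb{G}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\bbL{\mathbb{L}}
\def\fC{\mathfrak{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\virt{^{\mathrm{vir}}}
\def\loc{\mathrm{loc}}
\def\red{\mathrm{red}}
\def\hK{\widehat{K}}
\def\spe{\mathrm{sp}}
\def\hsp{\widehat{\mathrm{sp}}}
\def\lra{\longrightarrow}
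\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}

\title[Localized virtual structure sheaves across characteristics]
{Localized virtual structure sheaves and their deformation invariance across characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We localize the virtual structure sheaf of a Deligne-Mumford stack by a weakly closed cosection over a perfect field of any characteristic, without cone reduction or global resolutions. The localized class commutes with virtual pullbacks and with specialization from characteristic zero to characteristic $p$. Weak closedness is automatic in characteristic zero and cannot be dropped otherwise.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A Deligne-Mumford stack $X$ with a perfect obstruction theory $E\to\bbL_X$ comes with an embedding of its intrinsic normal cone $\fC_X$ into a vector bundle stack $\cE_X$. Intersecting the structure sheaf of the cone with the zero section gives the virtual structure sheaf $[\sO_X\virt]\in K_0(X)$ of \cite{BF,Lee}, from which K-theoretic enumerative invariants are extracted. This construction makes sense over any field, and in families over $\ZZ$.

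One of the few general tools for computing this class is localization by a cosection $\sigma:Ob_X=h^1(E^\vee)\to\sO_X$. Let $\imath:X(\sigma)\to X$ be the inclusion of the zero locus of $\sigma$. For stacks over $\CC$ such that $E$ has a global resolution, Kiem and Li \cite{KL} constructed a deformation invariant class in $K_0(X(\sigma))$ whose pushforward is $[\sO_X\virt]$. Kiem and Savvas \cite{KS} removed the global resolution and allowed almost perfect obstruction theories. Oh and Sreedhar \cite{OS} described the class by two-periodic complexes. Kiem and Park treated other intersection theories in \cite{KP1}, and approaches through derived geometry are found in \cite{AKLPR,KP2}.

The geometric input of these constructions is the \emph{cone reduction} of \cite{KLc}: the linear function $w:\cE_X\to\bA^1$ defined by $\sigma$ is nilpotent on $\fC_X$. This is a theorem about characteristic zero (see also \cite{Qu2}). In characteristic $p$, the scheme $\Spec k[x]/(x^p)$ has a surjective cosection and virtual Euler characteristic $p$. One might hope that the theorem of Kiem and Li survives modulo $p$. We will see that it does not, because both the existence of a localized class and its deformation invariance fail modulo $p$.

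In this paper we find a form of the theorem which holds in every characteristic. Two notions are needed. Locally $X$ is defined by an ideal $I$ in an affine space, and $\sigma$ is represented by a function $f\in I$ whose partial derivatives lie in $I$. We call $\sigma$ \emph{weakly closed} if the $1$-form induced by $df$ vanishes at the points of $\fC_X$ where $w\ne0$ (Definition \ref{wc}). This holds whenever $df\in I^2\Omega+I\,dI$, and it holds for every cosection in characteristic zero. Next, we put
\begin{equation}\label{hatK}
\hK(X,\sigma)=\frac{K_0(X(\sigma))\oplus K_0(X)}{\{(p\lambda,-\imath_*\lambda)\ :\ \lambda\in K_0(X(\sigma))\}}.
\end{equation}
An element $(\lambda,\xi)$ of this group is a way of writing a class as $\imath_*\lambda+p\xi$, up to moving multiples of $p$ from the first term to the second.

\begin{theo}[Theorem \ref{main}, Theorem \ref{pull}]\label{A}
Let $X$ be a Deligne-Mumford stack over a perfect field of characteristic $p\ge0$, with a perfect obstruction theory and a weakly closed cosection $\sigma$. There is a canonical class
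$$[\sO\virt_{X,\loc}]=(\lambda,\xi)\in\hK(X,\sigma)$$
with the following properties.
\begin{enumerate}
\item $\imath_*\lambda+p\xi=[\sO_X\virt]$ in $K_0(X)$.
\item If cone reduction holds, for instance if $p=0$, the class is $(0^!_{\cE_X,\sigma}[\sO_{\fC_X}],0)$. Its first entry is the class of \cite{KL} whenever the latter is defined.
\item For every morphism $\psi:Y\to X$ with a compatible triple of perfect obstruction theories, the induced cosection of $Y$ is weakly closed and $\psi^![\sO\virt_{X,\loc}]=[\sO\virt_{Y,\loc}]$.
\end{enumerate}
\end{theo}

No global resolution or embedding is assumed, and nothing is inverted. The class determines both $\lambda\in K_0(X(\sigma))/p$ and a canonical quotient $\xi|_U$ of $[\sO_U\virt]$ by $p$, where $U=X-X(\sigma)$. The second result says that the class is also invariant under deformations which change the characteristic.

\begin{theo}[Theorem \ref{mixed}]\label{B}
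Let $\fo$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field $k$ of characteristic $p>0$. Let $X$ be a Deligne-Mumford stack over $\fo$, not necessarily flat, with a relative perfect obstruction theory and a weakly closed cosection of the relative obstruction sheaf. If $\lambda_\eta\in K_0(X_\eta(\sigma))$ is the localized virtual structure sheaf of the generic fiber, then
$$[\sO\virt_{X_k,\loc}]=(\spe(\lambda_\eta),0)\in\hK(X_k,\sigma).$$
\end{theo}

Finally we determine what goes wrong for other cosections.

\begin{theo}[Theorem \ref{div}, \S\ref{sec6}]\label{C}
For an arbitrary cosection over a perfect field of characteristic $p>0$, there are $\xi\in K_0(X)$ and $N\ge0$ with
$$p^N([\sO_X\virt]-p\xi)\in\imath_*K_0(X(\sigma)).$$
One cannot take $N=0$ in general. Without weak closedness, each of Theorem \ref{A}(1), Theorem \ref{A}(3) and Theorem \ref{B} fails. Theorem \ref{B} does not lift to an equality in $K_0(X_k(\sigma))$, even when cone reduction holds on both fibers.
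\end{theo}

For cosections which are not weakly closed we do not single out a canonical class, and we do not treat almost perfect obstruction theories.

Here is the idea. The cone $\fC_X$ is the divisor $t=0$ in a deformation space. Our substitute for cone reduction says that, after blowing up, this divisor is $p$ times a Cartier divisor away from $w=0$. As in \cite{HK,KM}, valuation rings and a theorem of Gabber and Ramero take the place of resolution of singularities. In K-theory, $[\sO_{pD}]$ differs from $p[\sO_D]$ by terms involving the normal bundle of $D$. Weak closedness trivializes this bundle away from $w=0$, so these terms can be localized. This gives a localized \emph{specialization} map, which we compose with a localized Gysin map.

\medskip

The paper is organized as follows. In \S\ref{sec2}, we fix notation and define weakly closed cosections. In \S\ref{sec3}, we prove the divisibility of the cone. In \S\ref{sec4}, we construct the two localized maps. In \S\ref{sec5}, we prove Theorems \ref{A} and \ref{B}. The counterexamples are in \S\ref{sec6}.

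\medskip

Throughout, the base ring $\fo$ is one of the following.
\begin{enumerate}
\item[(F)] A perfect field $k$ of characteristic $p\ge0$.
\item[(M)] A ring as in Theorem \ref{B}, with residue characteristic $p>0$.
\end{enumerate}
Stacks are algebraic, quasi-separated and of finite type over $\fo$, and Deligne-Mumford stacks are separated. Differentials, cones and obstruction theories are relative to $\fo$ unless stated otherwise. We often omit pushforwards along closed embeddings from the notation.

\section{Preliminaries}\label{sec2}

\subsection{Algebraic K-theory}

We write $K_i(Y)$ for the K-groups of the abelian category of coherent sheaves on a stack $Y$. Coherent sheaves extend from open substacks \cite[\S15]{LMB}, so Quillen's d\'evissage and localization theorems \cite{Qui} apply. In particular $K_i(Y)=K_i(Y_\red)$.

Let $s$ be a section of a line bundle $L$ on $Y$, with zero locus $Y(s)$. Tensoring with $s:L^{-1}\to\sO_Y$ defines
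$$s^!:K_0(Y)\lra K_0(Y(s)),\qquad s^![F]=[\coker(s|_F)]-[\ker(s|_F)].$$
It is enough that $s$ be given on $Y_\red$. These operators commute with one another, with tensoring by line bundles, with flat pullbacks and with proper representable pushforwards. The pushforward of $s^!\xi$ to $Y$ is $(1-[L^{-1}])\xi$. The kernel-cokernel sequence of a composition gives
\begin{equation}\label{prod}
(ss')^!=s^!+[L^{-1}]\,s'^!.
\end{equation}
If $s$ is a function, $s^!$ kills $K_0(Y(s))$ and induces the specialization map $\spe_s:K_0(Y-Y(s))\to K_0(Y(s))$.

\begin{lemm}\label{gen}
For each integral closed substack $Y'\subset Y$, choose a proper representable morphism $Y''\to Y'$ which is an isomorphism over a dense open substack. Then the images of the groups $K_0(Y'')$ generate $K_0(Y)$.
\end{lemm}
\begin{proof}
Use the localization sequence and Noetherian induction.
\end{proof}

We recall the proof of the following standard fact, to make clear that it does not depend on the characteristic.

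\begin{lemm}\label{htpy}
If $\pi:\cE\to X$ is a vector bundle stack over a Deligne-Mumford stack, then $\pi^*:K_i(X)\to K_i(\cE)$ is an isomorphism for all $i$.
\end{lemm}
\begin{proof}
By localization and Noetherian induction, we may replace $X$ by a nonempty open substack of $X_\red$. So we may assume that $X$ is the quotient of an affine scheme over a field by a finite group \cite[6.1.1]{LMB}, and that $\cE$ is a gerbe over a vector bundle $H^1$, banded by a vector bundle $H^0$. Filter a coherent sheaf on $\cE$ by the degree of the coaction of $H^0$. The filtration is finite and its quotients come from $H^1$. Hence $K_i(H^1)=K_i(\cE)$ by d\'evissage, while $K_i(X)=K_i(H^1)$ by \cite[Theorem 4.1]{Tho}.
\end{proof}

\subsection{Deformation spaces and virtual structure sheaves}\label{S2.2}

For a morphism $Y\to B$ of Deligne-Mumford type, let $M_{Y/B}\to B\times\bA^1$ be the deformation to the normal cone \cite{Kre,KKP,Man,Qu1}. The coordinate $t$ of $\bA^1$ is a nonzero divisor on $M_{Y/B}$. Its zero locus is $\fC_{Y/B}$, with complement $B\times\bG_m$. If $t$ is a nonzero divisor on a stack $T$, then a morphism $T\to M_{Y/B}$ over $\bA^1$ is the same as a morphism $T\to B$ with a lift $T(t)\to Y$. For closed embeddings this is the universal property of the Rees algebra, and the general case follows by descent (compare \cite{HKR}). We write $M_X=M_{X/\Spec\fo}$.

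A \emph{chart} of a Deligne-Mumford stack $X$ is an \'etale morphism $X_1=\Spec A/I\to X$ with $A=\fo[x_1,\dots,x_n]$. We then have
\begin{equation}\label{chart}
M_{X_1}=[\Spec R/\bG_a^n],\qquad R=A[t,I/t]\subset A[t^{\pm1}],
\end{equation}
where $a\in\bG_a^n$ acts by $x\mapsto x+ta$. The morphism $M_{X_1}\to M_X$ is representable and \'etale. Over $t=0$ it is the base change of $X_1\to X$, and over $t\neq0$ it is an isomorphism. It need not be separated.

A perfect obstruction theory $E\to\bbL_X$ embeds $\fC_X$ into $\pi:\cE_X=h^1/h^0(E^\vee)\to X$. The virtual structure sheaf is determined by $\pi^*[\sO_X\virt]=[\sO_{\fC_X}]$. Likewise, a perfect obstruction theory for $\psi:Y\to X$ defines the virtual pullback $\psi^!$, which is specialization to $\fC_{Y/X}\subset\cE_\psi$ followed by the inverse of flat pullback to $\cE_\psi$. It is defined after any base change of $X$ and commutes with pushforward along closed embeddings \cite{Qu1}.

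\subsection{Weakly closed cosections}\label{S2.3}

A cosection $\sigma:Ob_X\to\sO_X$ defines a linear function $w$ on $\cE_X$. It is also a section of $h^{-1}(E)$, and so maps to $h^{-1}(\bbL_X)$. On a chart, $h^{-1}(\bbL_X)$ is the kernel of $d:I/I^2\to\Omega_A/I\Omega_A$. Thus $\sigma$ gives an element $f$, unique modulo $I^2$, with
\begin{equation}\label{f}
f\in I,\qquad \partial_if\in I\quad(1\le i\le n).
\end{equation}

Let $F$ be a separably closed field over $\fo$. An $F$-point $c$ of the cone $\Spec R/t$ assigns a value $\langle c,a\rangle\in F$ to each $a\in I$, and $w(c)=\langle c,f\rangle$. Put
$$\delta(c)=\sum_i\langle c,\partial_if\rangle\,dx_i\in\Omega_{F/\fo}.$$
The elements of $I$ map to zero in $F$, so their differentials vanish in $\Omega_{F/\fo}$. Therefore $\delta(c)$ depends only on $f$ modulo $I^2$. Translating $c$ by $a\in F^n$ changes $\delta(c)$ by $\sum_ja_j\,d(\partial_jf)=0$. By the chain rule, $\delta$ is compatible with maps of charts. Since any two charts are dominated over their fiber product by a third, $\delta(c)$ depends only on the image of $c$ in $\fC_X(F)$.

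\begin{defi}\label{wc}
The cosection $\sigma$ is \emph{weakly closed} if $\delta(c)=0$ for all separably closed $F$ and all $c\in\fC_X(F)$ with $w(c)\ne0$.
\end{defi}

The condition holds if $df\in I^2\Omega_A+I\,dI$, for instance if $\fo$ is a field and $f$ is a $p$-th power. It holds if $X$ is finite over $k$, because then $dx_i=0$ in $\Omega_{F/\fo}$. It is vacuous when cone reduction holds. By the chain rule, it is inherited by any stack over $X$ whose cosection is represented by the pullback of $f$. In case (M), it is preserved by finite extensions of $\fo$ and by restriction to the special fiber.

\section{A divisibility result for normal cones}\label{sec3}

In this section we find what remains of cone reduction when $p>0$.

\begin{defi}
A \emph{triple} $(T,t,w)$ consists of a stack $T$, a function $t$ on $T$ with zero locus $T_0$, and a function $w$ on $(T_0)_\red$ with $pw=0$. We write $S=T_0(w)$. A \emph{modification} is a proper representable morphism $T'\to T$ which is an isomorphism over $t\neq0$.

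For $p>0$, a \emph{root datum} on a triple consists of a line bundle $L$ on $T$ and sections
$$g\in\Gamma(T,L),\qquad h\in\Gamma(T,L^p),\qquad \nu\in\Gamma((T_0)_\red,L)$$
such that $h$ has no zeros outside $S$ and
\begin{equation}\label{root}
g^p=th,\qquad \nu^p=w^nh\quad\text{for some } n>0 \text{ with } p\mid n+1.
\end{equation}
A triple is \emph{admissible} if it has a root datum after a modification. For $p=0$, a triple is called admissible if $w=0$.
\end{defi}

Triples, modifications and root data pull back along arbitrary morphisms, and we keep the letters $t,w,S$ for the pullbacks. Hence any stack over an admissible triple is admissible. Note that the zero sets of $g$ and $\nu$ are $T_0$ and $S$.

\begin{prop}\label{roots}
Let $X$ be a Deligne-Mumford stack with a perfect obstruction theory and a cosection $\sigma$. In case (M), allow a finite extension of $\fo$.
\begin{enumerate}
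\item The function $w$ vanishes at all points of $\fC_X$ of characteristic zero. In particular $(M_X,t,w)$ is a triple.
\item If $p>0$, there is a modification $T\to M_X$, with $t$ a nonzero divisor, such that $T_0=pD$ on $T-S$ for an effective Cartier divisor $D$.
\item If $\sigma$ is weakly closed, then $(M_X,t,w)$ is admissible.
\end{enumerate}
\end{prop}

Fix a chart with $X_1\to X$ surjective, and let $R$ and $f$ be as in \eqref{chart} and \eqref{f}. The element $\tilde w=f/t$ of $R$ lifts $w$. Over $R'=R[1/\tilde w]$ we have
\begin{equation}\label{omega}
df=f\omega,\qquad \omega=\tilde w^{-1}\sum_i(\partial_if/t)\,dx_i\in\Omega_{R'}.
\end{equation}

Part (1) is the cone reduction of \cite{KLc}. To prove it, we may assume that $\fo$ is a field of characteristic zero. If $t$ is not a unit in $R'$, localize the normalization of $R'$ at a generic point of $t=0$. The result is a discrete valuation ring, essentially smooth over $\fo$, in which $f$ has order $m>0$. Then $df/f$ has residue $m\ne0$, which contradicts \eqref{omega}.

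Now assume $p>0$. Let $\bar\fo=k$ in case (F). In case (M), let $\bar\fo$ be the integral closure of $\fo$ in an algebraic closure of its fraction field. We use the following theorem of Gabber and Ramero \cite[Theorem 6.5.20, Corollary 6.5.21]{GR}: for an extension $V_0\subset V$ of valuation rings, $\Omega_{V/V_0}$ is torsion free if $\Frac V_0$ is algebraically closed or if $V_0$ is a perfect field. If a valuation ring $V$ of residue characteristic $p$ is an $\bar\fo$-algebra, then it is an extension of $\bar\fo$ or of $k$. So $\Omega_{V/\bar\fo}$ is torsion free.

\begin{lemm}\label{val}
Let $V$ be a valuation ring over $\bar\fo$ whose residue field $\kappa$ has characteristic $p$. Let $0\ne f\in V$ divide $p^N$ for some $N\ge1$, and suppose $df=f\omega$ with $\omega\in\Omega_{V/\bar\fo}$. Then $f=ub^p$ with $u\in V^\times$ and $b\in V$. For every such decomposition, $du/u=\omega$ in $\Omega_{\kappa/k}$.
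\end{lemm}
\begin{proof}
Let $v$ be the valuation and $\Gamma$ its value group. Choose a power $q>N$ of $p$. Let $e$ be the order of $v(f)/q$ in $(\Gamma\otimes\mathbb Q)/\Gamma$ and put $m=q/e$. Then $f=ua^m$ with $a\in V$ and $u\in V^\times$.

Adjoin a variable $\zeta$ to $\Frac V$, with the Gauss valuation. The value group is unchanged and the residue field is the rational function field $\kappa(\zeta)$. Next adjoin $z$ with $z^e=a/\zeta$ and extend the valuation. This extension has degree at most $e$ and ramification index at least $e$, so its valuation ring $V'$ still has residue field $\kappa(\zeta)$. We have $f=u\zeta^mz^q$. The element $q/z$ lies in the maximal ideal of $V'$, because either $q=0$ in $V$ or $v(z)=v(f)/q<v(p)$. The identity
$$\omega=\frac{du}{u}+m\frac{d\zeta}{\zeta}+\frac qz\,dz$$
holds over $\Frac V'$, hence in the torsion free module $\Omega_{V'/\bar\fo}$. Reduce it to
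$$\Omega_{\kappa(\zeta)/k}=\bigl(\Omega_{\kappa/k}\otimes_\kappa\kappa(\zeta)\bigr)\oplus\kappa(\zeta)\,d\zeta.$$
We find that $p\mid m$ and $\omega=du/u$. So we may take $b=a^{m/p}$. In any other decomposition, $u$ is changed by the $p$-th power of a unit.
\end{proof}

\begin{lemm}\label{ideal}
After a finite extension of $\fo$ in case (M), there is an ideal $J\subset R$, containing a power of $t$, with the following property. Let $B$ be a local ring with $R'\subset B\subset\Frac R$, such that $t$ is not a unit and $JB$ is principal. Then $f=ub^p$ with $u\in B^\times$ and $b\in B$. If $\sigma$ is weakly closed, we can arrange that $u-1\in\sqrt{tB}$.
\end{lemm}
\begin{proof}
The ring $\bar R=R\otimes_\fo\bar\fo$ is a domain. Consider the valuation rings $V$ of $\Frac\bar R$ which contain $\bar R[1/\tilde w]$ and in which $t$ is not a unit. They form a closed subset $\mathcal V$ of a Riemann-Zariski space, so $\mathcal V$ is quasi-compact.

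Fix $V\in\mathcal V$. Let $\fq=\bigcap_nt^nV$, which is a prime ideal not containing $t$. Put $y=\fq\cap\bar R$ and $\bar V=(V/\fq)\cap\kappa(y)$. Then $\bar V$ is a valuation ring of $\kappa(y)$. Since $\fq V_\fq\subset V$, an element of $\bar R_y$ lies in $V$ if and only if its residue lies in $\bar V$.

The element $f=t\tilde w$ is nonzero in $\bar V$. It divides a power of $p$ by Proposition \ref{roots}(1). By \eqref{omega} and Lemma \ref{val}, $f=ub^p$ in $\bar V$.

Suppose that $\sigma$ is weakly closed and let $\fp=\sqrt{t\bar V}$. The map $R'\to\kappa(\fp)$ is a point $c$ of the cone with $w(c)\neq0$. The image of $\omega$ in $\Omega_{\kappa(\fp)/k}$ is zero, because it becomes $\delta(c)/w(c)$ over the separable closure. Lemma \ref{val} for $\bar V_\fp$ gives $du=0$ in $\Omega_{\kappa(\fp)/k}$. As $k$ is perfect, $u$ is a $p$-th power in $\kappa(\fp)$, and hence in the normal domain $\bar V/\fp$. After multiplying $b$ by a unit, we thus have $(u-1)^r\in t\bar V$ for some $r$.

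Lift $b$ to a unit of $\bar R_y$ and put $u=f/b^p$. The elements $b$, $u$, $u^{-1}$, and in the weakly closed case $(u-1)^r/t$, lie in $\bar R_y\cap V$. Write them as $c_i/d$ with $c_i,d\in\bar R$ and $d\notin y$. Since $d\notin\fq$, we have $t^M/d\in V$ for some $M$. Let $J_V$ be generated by $d$, the $c_i$ and $t^M$. The condition $J_VV'=dV'$ on $V'$ defines an open neighborhood of $V$ in $\mathcal V$. Choose finitely many such neighborhoods which cover $\mathcal V$. Enlarge $\fo$ so that all their generators lie in $R$, and let $J\subset R$ be the product of the corresponding ideals $J_V$.

Given $B$, choose $V'\in\mathcal V$ dominating $B$. One of the chosen ideals satisfies $J_VV'=dV'$. The ideal $J_VB$ is a factor of an invertible ideal, so it is principal. Since $V'$ dominates $B$, it is generated by $d$. Hence all $c_i/d$ lie in $B$.
\end{proof}

The ideal $J$ depends on the chart. The next lemma, in the spirit of flattening by blowups \cite{RG}, removes this difficulty.

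\begin{lemm}\label{descent}
Let $W=\Spec R$ and let $J\subset R$ contain a power of $t$. There is a sequence of blowups $T\to M_X$, with centers supported in $t=0$, such that $J$ generates an invertible ideal on an open subset of $W\times_{M_X}T$ which surjects onto $T$.
\end{lemm}
\begin{proof}
Let $\alpha:R\to R[a_1,\dots,a_n]$ be the coaction of $\bG_a^n$. The coefficients of the polynomials in $\alpha(J)$ generate an invariant ideal $J^\sharp\supset J$, which descends to an ideal $\cJ$ on $M_{X_1}$.

Suppose that $\cJ$ becomes invertible on $T_1=M_{X_1}\times_{M_X}T$. On $W'=W\times_{M_X}T$, write $J\sO_{W'}=J^\sharp\sO_{W'}\cdot J'$. Applying $\alpha$ and taking coefficients, we see that the coefficients of $\alpha(J')$ generate the unit ideal. So the zero locus of $J'$ contains no geometric orbit, and its complement surjects onto $T_1$ and $T$. It therefore suffices to make $\cJ$ invertible on $T_1$.

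Let $T\to M_X$ be any sequence of blowups as in the statement, and denote $\cJ\sO_{T_1}$ again by $\cJ$. The ideal $\cK=\cJ\cdot\mathcal{H}om(\cJ,\sO)$ contains a power of $t$, and its zero set is the locus where $\cJ$ is not invertible. Wherever $\cK$ becomes invertible after a further such blowup, so does its factor $\cJ$. Let $Z\subset X$ be the reduced closure of the image of the zero set of $\cK$. We show that if $Z$ is nonempty, a further blowup makes it smaller. The lemma then follows by Noetherian induction.

Choose an open $X^0\subset X$ meeting $Z$ such that $X_1\to X$ is finite over $Z\cap X^0$. Let $T^0$ be obtained from $T$ by deleting the part of $T(t)$ over $X-X^0$, and let $N\subset T^0$ be the part of $T^0(t)$ over $Z$. The morphism $T_1\to T$ is \'etale, and finite over $N$. So smooth locally near a point of $N$, it has sections $s_1,\dots,s_d$ which enumerate its fibers over $N$. Two such systems of sections agree up to order near each point of $N$, and $s_i^{-1}\cK$ is the unit ideal off $N$. Hence the ideals $\prod_is_i^{-1}\cK$ glue to an ideal on $T^0$ with zero locus supported in $N$. Blow up the schematic closure of this zero locus in $T$. Each factor $s_i^{-1}\cK$ becomes invertible, and the open embeddings $s_i$ cover the zero set of $\cK$ over $T^0$. Thus the new $Z$ is contained in $Z-X^0$.
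\end{proof}

\begin{proof}[Proof of Proposition \ref{roots}]
Only (2) and (3) for $p>0$ remain. Apply Lemma \ref{descent} to the ideal of Lemma \ref{ideal}, and let $T$ be the normalization of the result. It is a modification of $M_X$. On a smooth cover of $T-S$, we have locally along $t=0$
$$t=(u/\tilde w)\,b^p\quad\text{with } u/\tilde w \text{ a unit}.$$
A Cartier divisor $D$ with $pD=T_0$ is unique on a normal stack. So the divisors of the functions $b$ descend to $T-S$, which proves (2).

Let $\sigma$ be weakly closed. On $T-S$, put $L=\sO(D)$, with canonical section $g$, and $h=g^p/t$. Locally $g=be$ for a frame $e$ of $L$, and $h=(\tilde w/u)e^p$. As $u=1$ on $(T_0)_\red$, we have $e^p=h/w$ there. Since $p$-th roots are unique on a reduced stack of characteristic $p$, the frames $e$ descend to a section $\nu_0$ of $L$ on $(T_0)_\red-S$.

Blow up the closure of $D$ and then $S$. This does not change $T-S$. Now $D$ extends to an effective Cartier divisor $\bar D$, and $S$ is the support of an effective Cartier divisor $H$. Extend $L$ as $\sO(\bar D+mH)$, with its canonical section $g$. For $m\gg0$, $h=g^p/t$ is regular. For $m'\gg0$, $w^{m'}\nu_0$ extends to a section $\nu$ on $(T_0)_\red$ which vanishes on $S$. Then $\nu^p=w^{pm'-1}h$, so we have a root datum.
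\end{proof}

Define polynomials $\theta,\vartheta\in\ZZ[x]$ by
\begin{equation}\label{theta}
\theta(x)=1+x+\cdots+x^{p-1}=p-(1-x)\vartheta(x).
\end{equation}

\begin{theo}\label{div}
Let $X$ be a Deligne-Mumford stack over a perfect field of characteristic $p>0$, with a perfect obstruction theory and any cosection $\sigma$. Then $p^N([\sO_X\virt]-p\xi)\in\imath_*K_0(X(\sigma))$ for some $\xi\in K_0(X)$ and $N\ge0$.
\end{theo}
\begin{proof}
By the localization sequence we may assume that $\sigma$ is surjective. Take $\rho:T\to M_X$ and $D$ as in Proposition \ref{roots}(2), and delete $S$ from both stacks. Put $\ell=[\sO(-D)]$, so that $\ell^p=1$. The class $\rho_*[\sO_T]-[\sO_{M_X}]$ is supported in $t=0$ and is killed by $t^!$. Hence
\begin{equation}\label{thetaD}
[\sO_{\fC_X-S}]=\rho_*[\sO_{pD}]=\rho_*(\theta(\ell)[\sO_D]).
\end{equation}

We claim that $1-\ell$ acts nilpotently on $K_0(D)$. The geometric stabilizers of $D$ are subgroups of those of $\fC_X$. So they are extensions of \'etale groups by unipotent groups, and have no nontrivial homomorphism to $\mu_p$. They therefore act trivially on $\sO(D)$. An integral closed substack of $D$ has a dense open substack which is a gerbe over a scheme \cite[Tag 06RC]{Sta}. After shrinking it, $\sO(D)$ descends to that scheme and is trivial. The claim follows by localization and Noetherian induction.

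Since $(1-\ell)\theta(\ell)=0$, we have $p(1-\ell)=(1-\ell)^2\vartheta(\ell)$. Iterating, we get $p^N(1-\ell)=0$ on $K_0(D)$ for large $N$. By \eqref{thetaD}, there is $\xi\in K_0(X)$ such that $p^N([\sO_{\fC_X}]-p\pi^*\xi)\in K_0(\cE_X)$ comes from $\cE_X(w)$. Now $\cE_X(w)$ is a vector bundle stack over $X$. By Lemma \ref{htpy}, its classes have the form $w^!\pi^*\zeta$, and these push forward to zero in $K_0(\cE_X)$.
\end{proof}

\section{Cosection localized specialization and Gysin maps}\label{sec4}

For a stack $Y$ and a function $w$ on $Y_\red$, with zero locus $i:Y(w)\to Y$, let $\hK(Y,w)$ be the quotient of $K_0(Y(w))\oplus K_0(Y)$ by the elements
\begin{equation}\label{rel}
(p\lambda,-i_*\lambda)\quad\text{and}\quad(w^!\xi,0),\qquad\lambda\in K_0(Y(w)),\ \xi\in K_0(Y).
\end{equation}
Flat pullbacks, proper representable pushforwards and the operators $s^!$ act on these groups entry by entry. The localization sequence for $\hK$ is right exact, being a cokernel of right exact sequences. We define $\tot:\hK(Y,w)\to K_0(Y)$ by $\tot(\lambda,\xi)=i_*\lambda+p\xi$. It is an isomorphism if $w=0$, and in general
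\begin{equation}\label{ptot}
p\,a=(0,\tot a)\quad\text{for all } a\in\hK(Y,w).
\end{equation}

\begin{theo}\label{spec}
For every admissible triple $(T,t,w)$ there is a canonical homomorphism
$$\hsp:K_0(T-T_0)\lra\hK(T_0,w)$$
with the following properties.
\begin{enumerate}
\item $\tot\circ\,\hsp=\spe_t$. In particular $\hsp=(\spe_t,0)$ if $w=0$.
\item $\hsp$ commutes with flat pullbacks, with proper representable pushforwards, and with $s^!$ for any section $s$ of a line bundle on $T$.
\item $\hsp$ is unchanged if $(t,w)$ is replaced by $(ct,w/c)$ for a unit $c$ on $T$.
\item If $p>0$ and $t=r^{p^2}$ for a function $r$, then $\hsp=(0,p\,\spe_r)$.
\end{enumerate}
\end{theo}
\begin{proof}
For $p=0$ we put $\hsp=(\spe_t,0)$. Let $p>0$, and suppose first that $T$ has a root datum $(L,g,h,\nu)$. With $\ell=[L^{-1}]$, define
\begin{equation}\label{Phi}
\Phi(\xi)=\bigl(-h^!\xi-\vartheta(\ell)\,\nu^!g^!\xi,\ \ g^!\xi\bigr)\in\hK(T_0,w),\qquad\xi\in K_0(T).
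\end{equation}
By \eqref{prod} and \eqref{root}, $\theta(\ell)g^!=t^!+h^!$. Since $i_*\nu^!=1-\ell$, \eqref{theta} gives
\begin{equation}\label{totPhi}
\tot\Phi(\xi)=\theta(\ell)g^!\xi-h^!\xi=t^!\xi.
\end{equation}
Moreover $\Phi$ commutes with the operations in (2), if we pull back the root datum. We will show the following:
\begin{enumerate}
\item[(i)] $\Phi$ vanishes on classes from $T_0$.
\item[(ii)] $\Phi$ does not depend on the root datum.
\end{enumerate}

For (i), let $\xi\in K_0((T_0)_\red)$. Then $g^!\xi=(1-\ell)\xi=i_*\nu^!\xi$. By \eqref{root}, $\theta(\ell)\nu^!\xi=nw^!\xi+h^!\xi$. Hence
$$\Phi(\xi)=\bigl(-h^!\xi-(p-\theta(\ell))\nu^!\xi,\ i_*\nu^!\xi\bigr)=\bigl(nw^!\xi-p\nu^!\xi,\ i_*\nu^!\xi\bigr),$$
which is zero by \eqref{rel}.

For (ii), we first consider two changes of the datum. Replacing $\nu$ by $w\nu$ changes the first entry of $\Phi$ by an element in the image of $w^!$, so $\Phi$ is unchanged.

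Next let $H$ be an effective Cartier divisor supported in $S$, with canonical section $e$. Replace the datum by its \emph{twist} $(L(H),ge,he^p,\nu e)$, and let $\Phi'$ be the new map. Put $m=[\sO(-H)]$, $z=e^!\xi$ and $y=\nu^!g^!\xi$. We have $(ge)^!\xi=g^!\xi+i_*(\ell z)$. In $K_0(S)$, \eqref{prod} and the commutativity of the operators give
\begin{align*}
(he^p)^!\xi&=h^!\xi+\ell^p\theta(m)z,\\
(\nu e)^!(ge)^!\xi&=y+\ell(1-\ell)z+\ell(1-\ell m)z,\\
(1-m)y&=\nu^!g^!z=(1-\ell)^2z.
\end{align*}
Write $\vartheta(\ell m)-\vartheta(\ell)=(1-m)Q$ in the polynomial ring $\ZZ[\ell,m]$. Then the first entry of $\Phi'(\xi)-\Phi(\xi)$ is $Pz$, where
$$P=-\ell^p\theta(m)-(1-\ell)^2Q-\ell(2-\ell-\ell m)\vartheta(\ell m).$$
Using $(1-x)^2\vartheta(x)=p(1-x)-(1-x^p)$, we compute in $\ZZ[\ell,m]$ that
$$(1-m)P=(\ell m)^p-\ell^p-(1-\ell m)^2\vartheta(\ell m)+(1-\ell)^2\vartheta(\ell)=-p\ell(1-m).$$
So $P=-p\ell$, and $\Phi'(\xi)-\Phi(\xi)=(-p\ell z,i_*(\ell z))=0$.

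Now take any two root data. By (i) and Lemma \ref{gen}, applied to normalized blowups along $S$, we may assume that $T$ is normal and integral, that $t\ne0$, and that $S$ is the support of an effective Cartier divisor $H$. The divisors $D_1,D_2$ of $g_1,g_2$ satisfy $pD_1=pD_2$ off $S$, so they agree off $S$. For $j\gg0$, the divisor $D_1-D_2+jH$ is effective. Twist the first datum by $jH$ and the second by $D_1-D_2+jH$. Then $(L_1,g_1)\cong(L_2,g_2)$, and hence $h_1=h_2$. After multiplying the $\nu_i$ by powers of $w$, we also have $\nu_1^p=\nu_2^p$. Both $\nu_i$ vanish on $S$, and $(T_0)_\red-S$ has characteristic $p$. Thus $\nu_1=\nu_2$, which proves (ii).

For an admissible triple, choose a modification $\rho:T'\to T$ with a root datum. Given $\xi\in K_0(T-T_0)$, choose an extension $\xi'\in K_0(T')$ and put $\hsp(\xi)=\rho_*\Phi(\xi')$. This does not depend on $\xi'$ by (i). It does not change if we pull the datum back to a further modification. Two modifications are dominated by their fiber product, so (ii) shows that $\hsp$ is independent of all choices. Property (1) follows from \eqref{totPhi}, and (2) follows from the same property of $\Phi$.

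For (3), observe that $(L,g,h/c,c^{-(n+1)/p}\nu)$ is a root datum for $(ct,w/c)$ with the same $\Phi$.

For (4), by (2) and Lemma \ref{gen} we may assume that $T$ is normal and integral, with $t\neq0$ and with a root datum. The rational section $g/r^p$ of $L$ has $p$-th power $h$, so it is a frame off $S$. Divide $\nu$ by this frame and multiply by a high power of $w$. We obtain a function $\nu'$ on $(T_0)_\red$ such that $(\sO,r^p,1,\nu')$ is a root datum, with $\nu'^p=w^{n'}$. For this datum $g^!=p\,r^!$. The first entry of $\Phi(\xi)$ is $-\vartheta(1)p\,\nu'^!r^!\xi=-\vartheta(1)n'w^!r^!\xi$, and it contributes zero by \eqref{rel}.
\end{proof}

We turn to the Gysin map. The following description of it is a K-theoretic form of dimensional reduction (compare \cite{Isik}, and the treatments of localized Gysin maps in \cite{OS,KP2}). It needs no resolution.

\begin{prop}\label{gysin}
Let $\pi:\cE\to X$ be a vector bundle stack over a Deligne-Mumford stack, and let $w$ be the linear function given by a cosection $\sigma$. Then pullback to $\cE|_{X(\sigma)}\subset\cE(w)$ induces isomorphisms
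$$K_0(X(\sigma))\cong K_0(\cE(w))/w^!K_0(\cE),\qquad \pi^*:\hK(X,\sigma)\cong\hK(\cE,w).$$
\end{prop}
\begin{proof}
Put $Z=X(\sigma)$ and $U=X-Z$. The functor $F\mapsto[\pi^*F\xrightarrow{w}\pi^*F]$ takes values in complexes with cohomology supported in $\cE(w)$, and it is compatible with restriction over $U$. So it induces a map of localization sequences
$$\begin{CD}
K_1(U)@>>>K_0(Z)@>>>K_0(X)@>>>K_0(U)\\
@VVV@VVV@VV{w^!\pi^*}V@VVV\\
K_1(\cE(w)|_U)@>>>K_0(\cE|_Z)@>>>K_0(\cE(w))@>>>K_0(\cE(w)|_U)
\end{CD}$$
in which the last horizontal arrows are surjective. The outer vertical arrows are the pullbacks to the vector bundle stack $\cE(w)|_U$, so they are isomorphisms by Lemma \ref{htpy}. The second vertical arrow is zero, as $w=0$ on $\cE|_Z$. Hence the lower boundary map vanishes, and $w^!\pi^*$ induces a splitting of the lower row. Therefore
$$K_0(\cE(w))=\pi^*K_0(Z)\oplus w^!K_0(\cE).$$
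This is the first isomorphism. The second follows from it and Lemma \ref{htpy}.
\end{proof}

We denote the resulting projection by $0^!_{\cE,\sigma}:K_0(\cE(w))\to K_0(X(\sigma))$.

\begin{rema}\label{compare}
This extends the map of \cite[Theorem 4.1]{KL}. Indeed, our map is compatible with pullback along $E_1\to[E_1/E_0]$, so we may assume that $\cE$ is a vector bundle. Let $\rho:\tilde X\to X$ be the blowup along $X(\sigma)$. Let $D$ be the exceptional divisor, with canonical section $e$, and let $\pi':E'\to\tilde X$ be the kernel of $\rho^*\cE\to\sO(-D)$. The group $K_0(\cE(w))$ is generated by $K_0(\cE|_{X(\sigma)})$ and the pushforwards of the classes $\pi'^*\zeta$ with $\zeta\in K_0(\tilde X)$. On the former, both maps are the ordinary Gysin map. On $\rho^*\cE$ we have $w=w'e$, where $w'$ is a section of $\sO(-D)$ defining $E'$. So \eqref{prod} gives
$$\pi'^*\zeta=w^!\pi^*\zeta-\pi^*([\sO(D)]\,e^!\zeta).$$
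Our map therefore sends this generator to $-\rho_*([\sO(D)]\,e^!\zeta)$. This is $\rho_*(D^\vee\cdot\zeta)$ in the notation of \cite{KL}, which is its image under their map.
\end{rema}

\section{Cosection localized virtual structure sheaf}\label{sec5}

\begin{defi}\label{def}
Let $X$ be a Deligne-Mumford stack with a perfect obstruction theory and a cosection $\sigma$, such that $(M_X,t,w)$ is admissible. Let $\beta_X=\hsp[\sO_{\bG_m}]\in\hK(\fC_X,w)$. The \emph{cosection localized virtual structure sheaf} is the unique class $[\sO\virt_{X,\loc}]\in\hK(X,\sigma)$ with
$$\pi^*[\sO\virt_{X,\loc}]=\beta_X\quad\text{in }\hK(\cE_X,w).$$
\end{defi}

\begin{theo}\label{main}
Over a perfect field, $[\sO\virt_{X,\loc}]=(\lambda,\xi)$ is defined for every weakly closed cosection and satisfies $\imath_*\lambda+p\xi=[\sO_X\virt]$. If $w$ is nilpotent on $\fC_X$, it equals $(0^!_{\cE_X,\sigma}[\sO_{\fC_X}],0)$.
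\end{theo}
\begin{proof}
The class is defined by Propositions \ref{roots} and \ref{gysin}. Since $\spe_t[\sO_{\bG_m}]=[\sO_{\fC_X}]$, both formulas follow from Theorem \ref{spec}(1).
\end{proof}

Together with Remark \ref{compare}, this proves parts (1) and (2) of Theorem \ref{A}. When $p=0$, the group $\hK(X,\sigma)$ is $K_0(X(\sigma))\oplus K_0(X-X(\sigma))$, so $\lambda$ is a well-defined integral class.

We next prove the virtual pullback formula. For cycles over $\CC$, such a formula is due to Chang, Kiem and Li \cite{CKL}. Let $\psi:Y\to X$ be a morphism of Deligne-Mumford stacks over a perfect field. Suppose we are given a compatible triple of perfect obstruction theories, that is, a morphism of distinguished triangles
$$\begin{CD}
\psi^*E_X@>>>E_Y@>>>E_\psi@>{+1}>>\\
@VVV@VVV@VVV\\
\psi^*\bbL_X@>>>\bbL_Y@>>>\bbL_{Y/X}@>{+1}>>
\end{CD}$$
A cosection $\sigma$ of $X$ induces a cosection of $Y$ through the surjection $Ob_Y\to\psi^*Ob_X$. We denote it again by $\sigma$. Since $Y(\sigma)=Y\times_XX(\sigma)$, the virtual pullback acts on both entries and gives $\psi^!:\hK(X,\sigma)\to\hK(Y,\sigma)$.

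\begin{theo}\label{pull}
If the cosection of $X$ is weakly closed, so is that of $Y$, and $\psi^![\sO\virt_{X,\loc}]=[\sO\virt_{Y,\loc}]$.
\end{theo}

When $\psi$ is a base change of a regular embedding $v$ and $E_\psi$ is the shifted conormal bundle, $\psi^!=v^!$, and this is deformation invariance.

\begin{proof}
The first claim was noted in \S\ref{S2.3}. For the second we use the double deformation space
$$\cW=M_{Y\times\bA^1/M_X}$$
of \cite{KKP}. It has the coordinate $t$ of $M_X$ and a new deformation parameter $u$. Over $u\neq0$ it is $M_X\times\bG_m$, and over $t\neq0$ it is $M_Y\times\bG_m$. The stack $M_{Y/\fC_X}$ is closed in $\cW(t)$ and agrees with it over $u\ne0$.

We need the following from \cite[Proposition 1]{KKP} and the proof of \cite[Theorem 4.8]{Man}; see also \cite[\S2.4]{Qu1}. The cone $\cW(u)$ embeds into the vector bundle stack $\cF$ over $Y\times\bA^1$ of pairs $(x,y)\in\psi^*\cE_X\times_Y\cE_Y$ with an identification of $tx$ with the image of $y$. The first projection makes $\cF$ an extension of $\psi^*\cE_X$ by $\cE_\psi$. At $t=1$ the embedding is $\fC_Y\subset\cE_Y$. At $t=0$ it induces the natural embedding $\fC_{Y/\fC_X}\subset\cF_0=\psi^*\cE_X\times_Y\cE_\psi$.

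\smallskip\noindent\emph{Step 1: $\cW$ is an admissible triple.}
Let $\cN$ be the base change of $M_X$ along $\bA^2\to\bA^1$, $(t,u)\mapsto tu$. It is flat over $\bA^2$, and both $\cN(t)$ and $\cN(u)$ are $\fC_X\times\bA^1$. By the universal property in \S\ref{S2.2}, the map $\cN(t)\to X$ defines a morphism $\cN\to M_X$ over the $t$-line. Its restriction to $\cN(u)$ factors through $X\times\bA^1$, again by the universal property. We obtain a morphism $\cN\to M_{X\times\bA^1/M_X}$. This is an isomorphism, because on a chart both sides are $[\Spec A[t,u,I/tu]/\bG_a^n]$, with $a$ acting by $x\mapsto x+tua$. So we have a morphism
$$\cW\lra M_{X\times\bA^1/M_X}\cong\cN\lra M_X$$
covering $(t,u)\mapsto tu$, and by pullback an admissible triple $(\cW,tu,w)$.

On charts $w=f/tu$. Thus $w=w_X/u$ over $u\neq0$, and $w=w_Y/t$ over $t\ne0$. On $\cW(u)$, it is the restriction of the linear function $w_X(x)$ on $\cF$. The zero locus of this cosection of $\cF$ is $Y(\sigma)\times\bA^1$.

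Let $\beta=\hsp[\sO_{\bG_m^2}]\in\hK(\cW(tu),w)$. Write $\beta=\beta_1+\beta_2$ with $\beta_1\in\hK(\cW(u),w)$ and $\beta_2\in\hK(\cW(t),w)$. By Theorem \ref{spec}(2) and (3), $\beta_1$ restricts to the pullback of $\beta_Y$ over $t\ne0$, and $\beta_2$ restricts to the pullback of $\beta_X$ over $u\neq0$. Put
$$a=t^!\beta_1,\qquad b=u^!\beta_2\qquad\text{in }\hK(\cW(t,u),w).$$

\smallskip\noindent\emph{Step 2: $a=b$.}
Let $c=t^!u^![\sO_\cW]=u^!t^![\sO_\cW]$. Over $t\ne0$, the class $\tot\beta_1$ agrees with $u^![\sO_\cW]$. Hence $\tot a=c$, and likewise $\tot b=c$. This is enough if $p=0$.

If $p>0$, let $\gamma=u-t^{p^2-1}$. The locus $\gamma=tu=0$ has the same support as $\cW(t,u)$, and \eqref{prod} gives
$$\gamma^!\beta=(p^2-1)a+b.$$
On $\cW(\gamma)$ we have $tu=t^{p^2}$. By Theorem \ref{spec}(2) and (4), and by \eqref{ptot},
$$\gamma^!\beta=(0,p\,t^!\gamma^![\sO_\cW])=(0,pc)=p^2a.$$
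Here we used $t^!\gamma^!=\gamma^!t^!=u^!t^!$. Comparing the two formulas gives $a=b$.

\smallskip\noindent\emph{Step 3: the images of $a$ and $b$ in $\hK(\cF_0,w)$.}
Let $\pi_0:\cF_0\to Y$ be the projection. By Proposition \ref{gysin} and Lemma \ref{htpy}, the image of $\beta_1$ in $\hK(\cF,w)$ is the pullback of a class in $\hK(Y,\sigma)$. Applying $(t-1)^!$ shows that this class is $[\sO\virt_{Y,\loc}]$. Applying $t^!$, we get $a=\pi_0^*[\sO\virt_{Y,\loc}]$.

The class $b$ depends only on the restriction of $\beta_2$ to $u\ne0$. So its image may be computed on $M_{Y/\fC_X}$, and then on
$$M_{Y/\cE_X}\cong M_{Y/X}\times_X\cE_X,$$
which contains $M_{Y/\fC_X}$ as a closed substack. This isomorphism rescales $\cE_X$ by $u$, so $w=w_X/u$ becomes the function $w_X$ of the second factor. On $\cE_X$ we have $\beta_X=\pi^*[\sO\virt_{X,\loc}]$. Extend the two entries of $[\sO\virt_{X,\loc}]$ from $X(\sigma)\times\bG_m$ and $X\times\bG_m$ to $M_{Y(\sigma)/X(\sigma)}$ and $M_{Y/X}$. Pull them back along the flat projection from $M_{Y/X}\times_X\cE_X$ and apply $u^!$. By the definition of $\psi^!$, the result is $b=\pi_0^*\psi^![\sO\virt_{X,\loc}]$. Since $\pi_0^*$ is injective, the theorem follows.
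\end{proof}

Now suppose we are in case (M), and let $\varpi$ be a uniformizer of $\fo$. A perfect obstruction theory and a cosection of $X$ relative to $\fo$ restrict to the fibers $X_\eta$ and $X_k$. The generic fiber has characteristic zero, so it has the integral class $\lambda_\eta=0^!_{\cE_{X_\eta},\sigma}[\sO_{\fC_{X_\eta}}]\in K_0(X_\eta(\sigma))$.

\begin{theo}\label{mixed}
If $\sigma$ is weakly closed, then $[\sO\virt_{X_k,\loc}]=(\spe_\varpi\lambda_\eta,0)$ in $\hK(X_k,\sigma)$.
\end{theo}
\begin{proof}
The specialization of a coherent sheaf is the special fiber of any $\fo$-flat coherent extension. As $k$ is algebraically closed, neither side changes under a finite extension of $\fo$. By Proposition \ref{roots}, we may thus assume that $(M_X,t,w)$ is admissible. Then Definition \ref{def} gives a class $\zeta=[\sO\virt_{X,\loc}]\in\hK(X,\sigma)$.

On the generic fiber $w$ is nilpotent on the cone. So Theorem \ref{spec}(1) and (2) give $\zeta|_{X_\eta}=(\lambda_\eta,0)$, where the group \eqref{hatK} is still formed with the prime $p$. The operator $\varpi^!$ kills classes from the special fiber, and hence
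$$\varpi^!\zeta=(\spe_\varpi\lambda_\eta,0).$$
On the other hand, $M_{X_k}$ is a closed substack of $M_X(\varpi)$ and agrees with it over $t\neq0$. Theorem \ref{spec}(2) gives $\varpi^!\beta_X=\beta_{X_k}$ in $\hK(\cE_{X_k},w)$. Therefore $\varpi^!\zeta=[\sO\virt_{X_k,\loc}]$.
\end{proof}

If $X$ is defined over a perfect field and $X(\sigma)$ is proper and tame, a vector bundle $V$ on $X$ has the \emph{localized virtual Euler characteristic}
$$\chi\virt_\loc(X,V)=\chi(X(\sigma),V\otimes\lambda)\in\ZZ/p\ZZ,\qquad[\sO\virt_{X,\loc}]=(\lambda,\xi).$$
For $p=0$ this is the integer considered in \cite{KL}. Euler characteristics are constant in flat proper tame families, so Theorem \ref{mixed} gives the following.

\begin{coro}
In the situation of Theorem \ref{mixed}, suppose that $X(\sigma)$ is proper and tame over $\fo$. Then $\chi\virt_\loc(X_\eta,V)\equiv\chi\virt_\loc(X_k,V)$ modulo $p$ for every vector bundle $V$ on $X$.
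\end{coro}

\section{Examples and sharpness}\label{sec6}

In this section $p>0$. Each $X$ below is a divisor in a smooth scheme and carries the obstruction theory given by its equation.

\begin{exam}[The term $p\xi$ is needed]
Let $X=\Spec k[x]/(x^p)$. Then $Ob_X=\sO_X$, and the cosection $\sigma=1$ is weakly closed. Here $X(\sigma)$ is empty, $[\sO_X\virt]=p$ in $K_0(X)=\ZZ$, and $\xi=1$.

The field must be perfect. If $a\in k$ is not a $p$-th power, $\Spec k[x]/(x^p-a)$ has the same cosection, but its virtual structure sheaf generates $K_0=\ZZ$.
\end{exam}

\begin{exam}[Localization modulo $p$ fails in general]
Let $x$ and $y$ be the tautological sections of $\sO(-1)$ and $\sO(p)$ on the total space of $\sO(-1)\oplus\sO(p)$ over $\PP^{p-1}$. Let $X$ be the divisor $x^p=0$. The derivative of $x^p$ vanishes, so $Ob_X=\sO_X(-p)$, and $\sigma=y$ is a cosection. With $\ell=[\sO(1)]$ we have
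$$K_0(X)=\ZZ[\ell]/(1-\ell)^p,\qquad[\sO_X\virt]=[\sO_X]=\theta(\ell),\qquad\imath_*K_0(X(\sigma))=(1-\ell^p).$$
In $K_0(X)/p$, the ideal $(1-\ell^p)$ is zero, while $\theta(\ell)=(1-\ell)^{p-1}\neq0$. Hence
$$[\sO_X\virt]\notin\imath_*K_0(X(\sigma))+pK_0(X),$$
although the cycle $[X]\virt=p[X_\red]$ is divisible by $p$. So Theorem \ref{A}(1) fails for this cosection, and $N=0$ is impossible in Theorem \ref{div}.
\end{exam}

In the last two examples we use the line $Y=\Spec k[y]$ with $Ob_Y=\sO_Y$ and $\sigma=y^m$, where $m\ge1$. Its cone is the zero section, so cone reduction holds. If $e$ is the fiber coordinate of $Ob_Y$, then $w=y^me$ and $w^![\sO]=m[\sO_{y=0}]+[\sO_{e=0}]$. Therefore
\begin{equation}\label{line}
0^!_{\cE_Y,\sigma}[\sO_{\fC_Y}]=-m\in K_0(Y(\sigma))=\ZZ,
\end{equation}
and $[\sO\virt_{Y,\loc}]=(-m,0)$ in $\hK(Y,\sigma)=\ZZ/p\oplus\ZZ$.

\begin{exam}[Deformation invariance fails in general]
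Let $X=\Spec k[x,y]/(x^p)$, with $Ob_X=\sO_X$ and $\sigma=y^m$. Then $f=x^py^m$ and $\delta/w=m\,dy/y$. So $\sigma$ is weakly closed if and only if $p\mid m$. The fiber of $x:X\to\bA^1$ over $0$, with its induced obstruction theory and cosection, is the line $Y$ above. Since $x$ is nilpotent, the Gysin map $x^!$ is zero on $K_0(X)$ and on $K_0(X(\sigma))$. By \eqref{line}, a class on $X$ which pulls back to $[\sO\virt_{Y,\loc}]$ exists if and only if $\sigma$ is weakly closed. For $m=1$, no class on $X(\sigma)$ with coefficients in any nonzero ring pulls back to \eqref{line}.

Note that $\sigma$ is a cosection of the absolute obstruction sheaf. Over $\CC$, such a failure can only occur for cosections of the relative obstruction sheaf, as in \cite[Example 3.2]{JT}.
\end{exam}

\begin{exam}[Theorem \ref{B} is sharp]
Let $\fo$ be the ring of Witt vectors of an algebraically closed field $k$. Let $X$ be the divisor $p=0$ in $\Spec\fo[y]$, with $Ob_X=\sO_X$ and $\sigma=y^m$. Then $f=py^m$ and $\delta/w=m\,dy/y$, so again $\sigma$ is weakly closed if and only if $p\mid m$. The generic fiber is empty, and the special fiber is the line $Y$. By \eqref{line}, the conclusion of Theorem \ref{mixed} holds if and only if $\sigma$ is weakly closed. For $m=p$, both fibers satisfy cone reduction, and their integral localized Euler characteristics are $0$ and $-p$. So the equality of Theorem \ref{mixed} does not lift to $K_0(X_k(\sigma))$, or even to $K_0(X_k(\sigma))/p^2$.
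\end{exam}

This completes the proof of Theorem \ref{C}.

\end{document}
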